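# The homotopy type of the complex of colourings of a cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozlov computed the integral cohomology groups of $\mathrm{Hom}(C_m,K_n)$ and remarked that its homotopy type was unknown, even conjecturally. We determine the homotopy type for all $m\ge4$ and $n\ge3$. For $m=3k\pm1$ it is that of the space of $(n-1)$-tuples of real binary forms of degree $k-1$ with no common real root. For $m=3k$ it is that of a union of two spaces of this kind, wedged with $2^n-4$ spheres. We deduce the integral cohomology ring for $n\ge5$, and we decide when the complex is a wedge of spheres.

## 1. Introduction

Fix $n\ge3$, and put $q=n-3$ and $X_m=\mathrm{Hom}(C_m,K_n)$. A point of $X_m$ is an $m$-periodic sequence $a=(a_i)_{i\in\mathbb Z}$ of probability vectors on the colour set $[n]$, in which consecutive vectors have disjoint supports. The cells are indexed by the sequences $(A_i)$ of supports. We also allow $m=2$, so that $X_2=\mathrm{Hom}(K_2,K_n)\cong S^{n-2}$.

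### Previous results

The best result for general $m$ and $n$ is the following.

**Theorem (Kozlov [K]).** Let $m\ge5$, $n\ge4$ and $m\in\{3k-1,3k,3k+1\}$. Then $\widetilde H^*(X_m;\mathbb Z)$ is the direct sum of these groups:

- for each $1\le t\le k-1$: a copy of $\mathbb Z/2$ in degree $tq+1$ if $n$ and $m+t$ are both even, and otherwise a copy of $\mathbb Z$ in each of the degrees $tq$ and $tq+1$;
- $\mathbb Z$ in degree $kq+1$ if $m=3k\pm1$, or $\mathbb Z^{2^n-3}$ in degree $kq$ if $m=3k$.

The homotopy type was known in the following cases.

- $X_3$ is a wedge of spheres and $X_4\simeq S^{n-2}$ (Babson–Kozlov [BK]).
- $X_5$ is the Stiefel manifold $V_2(\mathbb R^{n-1})$. This was conjectured by Csorba (see [CL]) and proved by Schultz [S1]. Dover and Özaydın [DÖ] made the homeomorphism equivariant for a reflection.
- For $n=3$, each component is a point or a circle up to homotopy (Čukić–Kozlov [ČK]). The recent extension to square-free targets [FKN] does not cover $K_n$ for $n\ge4$.

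Schultz [S2] also identified the colimits of the $X_m$ over even and over odd $m$. They are the spaces of free loops and of antipodally equivariant loops in $S^{n-2}$. To our knowledge, the homotopy type of $X_m$ itself had not been determined for $m\ge6$ and $n\ge4$.

### New results

Let $W=\mathbb R^n/\mathbb R(1,\dots,1)$, and let $x_0\in W$ be the class of the last basis vector. Define
$$R_j=\{f:\mathbb R^2\to W \text{ homogeneous polynomial of degree } j \;:\; f(v)\ne0\text{ for all }v\neq0\},$$
$$P_j=\{f\in R_j: f(1,0)=x_0\}.$$
Multiplication by $|v|^2$ gives inclusions $R_{j-2}\subset R_j$ and $P_{j-2}\subset P_j$. The map $\mathrm{ev}:R_j\to W\setminus0$, $f\mapsto f(1,0)$, is $GL(W)$-equivariant. It is therefore a fibre bundle with fibre $P_j$.

For $n\ge5$, the space $P_j$ is homotopy equivalent to the $j$-th stage $J_j(S^q)$ of the James construction. This goes back to Vassiliev [V1] (see also [M, KY]), and we recover it in §7. The cohomology groups of $R_j$ were computed in [V2].

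**Theorem A.** Let $m=3k\pm1\ge4$ and $n\ge3$. Then
$$\mathrm{Hom}(C_m,K_n)\simeq R_{k-1}.$$
The equivalence is given by an explicit map that commutes with the action of $\mathrm{Aut}(C_m)\times\mathrm{Aut}(K_n)$. Up to homotopy, it carries restriction to an edge to the bundle projection $\mathrm{ev}$.

We do not claim that the homotopy inverse can be chosen equivariant for this whole group.

**Theorem B.** Let $k\ge2$ and $n\ge3$. Then
$$\mathrm{Hom}(C_{3k},K_n)\simeq\bigl(R_{k-2}\cup_{P_{k-2}}P_k\bigr)\vee\bigvee_{2^n-4}S^{k(n-3)},$$
where the union is the homotopy pushout of the two inclusions.

To state the cohomology ring, recall that $\Gamma=H^*(\Omega S^{q+1};\mathbb Z)$ has a basis $e_0=1,e_1,e_2,\dots$ with $\deg e_i=iq$ [H, Prop. 3.22 and §4.J]. For even $q$,
$$e_ae_b=\tbinom{a+b}{a}e_{a+b}.$$
For odd $q$, we have $e_ae_b=0$ if $a$ and $b$ are both odd, and otherwise
$$e_ae_b=\tbinom{\lfloor (a+b)/2\rfloor}{\lfloor a/2\rfloor}e_{a+b}.$$

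Let $\deg x=n-2$. Let $\mathcal A_m$ be the quotient of the graded ring $\mathbb Z[x]/(x^2)\otimes\Gamma$ that keeps only these basis elements:

- $e_i$ and $xe_i$ for $i\le k-1$, if $m=3k\pm1$;
- $e_i$ for $i\le k$ and $xe_i$ for $i\le k-2$, if $m=3k$.

Give $\mathcal A_m$ the differential with $\delta e_i=2xe_{i-1}$ when $i\ge1$ and both $n$ and $m+i$ are even, and with $\delta=0$ on all other basis elements.

**Theorem C.** Let $m\ge4$ and $n\ge5$. If $3\nmid m$, then $H^*(X_m;\mathbb Z)\cong H(\mathcal A_m,\delta)$ as graded rings. If $m=3k$, the same holds after adding a summand $\mathbb Z^{2^n-4}$ in degree $kq$ whose products with all classes of positive degree vanish.

**Corollary D.** Let $n\ge4$.

1. $X_{3k-1}\simeq X_{3k+1}$. In particular $\mathrm{Hom}(C_7,K_n)\simeq V_2(\mathbb R^{n-1})$.
2. For $n\in\{5,9\}$, we have $\mathrm{Hom}(C_{3k\pm1},K_n)\simeq S^{n-2}\times J_{k-1}(S^{n-3})$.
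3. For $r\ge0$, we have $\mathrm{Hom}(C_{6r+5},K_4)\simeq\mathrm{Hom}(C_{6r+7},K_4)\simeq\mathbb{RP}^3\times J_r(S^2)$.
4. $\mathrm{Hom}(C_6,K_n)\simeq S^{n-2}\vee J_2(S^{n-3})\vee\bigvee_{2^n-4}S^{2n-6}$.
5. For $m\ge5$, the complex $X_m$ is homotopy equivalent to a wedge of spheres if and only if $m=6$ and $n\in\{4,6,10\}$.

The proofs of Theorems A and B do not use Kozlov's computation. The idea of regarding a colouring as a loop in a sphere comes from [S2].

We construct the comparison map in §3. In §4 we show that it is an equivalence when the colour of one vertex is fixed. In §5 we remove that restriction for $3\nmid m$, and §6 treats $3\mid m$. The consequences are proved in §7.

## 2. Conventions and tools

"Equivalence" means weak homotopy equivalence. This suffices, because the spaces in the theorems have CW homotopy type. We use four standard facts.

**(T1)** (Quillen's Theorem B [Q].) Let $p$ be an order-preserving map of finite posets. Suppose that $p^{-1}(\ge\tau')\subset p^{-1}(\ge\tau)$ is an equivalence whenever $\tau\le\tau'$. Then $p^{-1}(\ge\tau)$ maps by an equivalence to the homotopy fibre of $p$ over $\tau$.

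**(T2)** ([H, Cor. 4K.2].) Suppose a map sends each member of an open cover of its source into the corresponding member of an open cover of its target. If it restricts to an equivalence on all finite intersections of members, then it is an equivalence.

**(T3)** ([W, Lemma 2.2].) A Serre microfibration with weakly contractible fibres is a Serre fibration. In particular, if $O\subset Y\times H$ is open and all fibres of $O\to Y$ are contractible, then $O\to Y$ is an equivalence.

**(T4)** (Partitions of unity.) Suppose each point $y$ of a metric space is assigned a nonempty convex subset of a fixed finite-dimensional vector space. Suppose each vector allowed at $y$ is also allowed in a neighbourhood of $y$. Then allowed vectors can be chosen continuously in $y$.

Write $S=\mathrm{Hom}(K_2,K_n)$. The map $(a_0,a_1)\mapsto a_0-a_1$ identifies $S$ with an $\ell^1$-sphere in the sum-zero hyperplane of $\mathbb R^n$. It therefore induces an equivalence $\iota:S\to W\setminus0$.

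Let $\pi:X_m\to S$ be the restriction $a\mapsto(a_0,a_1)$. Let $D$ be the closed facet $(\{n\},[n-1])$ of $S$, and put
$$L_m=\pi^{-1}(D)=\{a\in X_m:\ a_0\text{ is the pure colour }n\}.$$

The open set $U=W\setminus\mathbb R_{\le0}\,x_0$ is star-shaped about $x_0$. Put $R_j^U=\mathrm{ev}^{-1}(U)$. The inclusion $P_j\subset R_j^U$ is an equivalence.

## 3. The comparison map

For $m\ge2$, let $j=j(m)$ be the largest integer with $j\equiv m\pmod 2$ and $3j\le m$. Thus
$$j(3k\pm1)=k-1,\qquad j(3k)=k.$$

Let $\mathcal T_j$ be the space of real binary forms of degree $j$. We regard them as functions of $t\in\mathbb R$ by evaluating at $(\cos(\pi t/m),\sin(\pi t/m))$. Then $\mathcal T_{j-2}\subset\mathcal T_j$, and $\varphi(t+m)=(-1)^m\varphi(t)$ for $\varphi\in\mathcal T_j$. The space $R_j$ consists of the nowhere vanishing elements of $\mathcal T_j\otimes W$, and $\mathrm{ev}$ is evaluation at $t=0$. The dihedral group acts on $\mathcal T_j$ by $\varphi(t)\mapsto(-1)^h\varphi(\pm t+h)$, for $h\in\mathbb Z$.

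Let $I\subset\mathbb Z$ be nonempty, $m$-periodic and *independent*, meaning that it contains no two consecutive integers. Suppose that $r$ of the gaps between consecutive elements of $I$, counted over one period, have odd length. Then $r\equiv m\pmod2$ and $3r\le m$, so $r\le j$. Put
$$\varphi_I(t)=\pm\prod_\mu\sin\frac{\pi(t-\mu)}m\ \in\mathcal T_j,$$
where $\mu$ runs over the midpoints of those $r$ gaps.

This function changes sign once in each odd gap and nowhere else. Its zeros are at distance at least $3/2$ from $I$. So there is a unique choice of sign for which $(-1)^i\varphi_I>0$ on $[i-1,i+1]$ for every $i\in I$. We make that choice, and we put $\varphi_\emptyset=0$.

Send the barycentre of a cell $(A_i)$ to $(\varphi_{I_1},\dots,\varphi_{I_n})$, where $I_c=\{i:c\in A_i\}$. Extend linearly over the barycentric subdivision. This gives a continuous map $a\mapsto(\varphi_1,\dots,\varphi_n)$ on $X_m$.

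Call a colour $c$ *dominant at $i$* if it has maximal weight in $a_i$. No colour is dominant at two adjacent vertices. On the open simplex of a chain of cells $\sigma_0<\dots<\sigma_r$, the dominant colours are exactly those of $\sigma_0$. Hence
$$(-1)^i\varphi_c>0\ \text{ on }[i-1,i+1]\quad\text{whenever $c$ is dominant at $i$.}\tag{1}$$

At any $t\in[i,i+1]$, colours dominant at $i$ and at $i+1$ therefore give coordinates of opposite signs. We obtain a map of pairs
$$\Psi_m:(X_m,L_m)\to(R_j,R_j^U),\qquad a\mapsto[\varphi_1,\dots,\varphi_n].$$
By construction, $\Psi_m:X_m\to R_j$ commutes with the dihedral group and with permutations of the colours.

Define an embedding $\kappa:X_m\to X_{m+2}$ by
$$\kappa(a_0,\dots,a_{m-1})=(a_0,a_1,a_0,a_1,a_2,\dots,a_{m-1}).$$
It commutes with $\pi$.

**Lemma 1.** The maps $\Psi_{m+2}\circ\kappa$ and $\Psi_m$ are homotopic as maps $(X_m,L_m)\to(R_{j(m+2)},R^U_{j(m+2)})$.

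*Proof.* View all forms as functions using the parameter belonging to $m+2$. Let $\lambda$ be an increasing homeomorphism of $\mathbb R$ with $\lambda(0)=0$ and $\lambda(t+m)=\lambda(t)+m+2$. For $a\in X_m$, let $(1_\lambda)$ denote condition (1) with $[i-1,i+1]$ replaced by $\lambda([i-1,i+1])$. Every solution of $(1_\lambda)$ in degree $j(m+2)$ defines a point of $R_{j(m+2)}$. This point lies in $R^U_{j(m+2)}$ if $a\in L_m$.

The tuple defining $\Psi_m(a)$ satisfies $(1_{\lambda_0})$, where $\lambda_0(t)=(m+2)t/m$. The tuple defining $\Psi_{m+2}(\kappa a)$ satisfies $(1_{\lambda_1})$, where $\lambda_1$ is piecewise linear with $\lambda_1(0)=0$ and $\lambda_1(i)=i+2$ for $1\le i\le m$.

Put $\lambda_u=(1-u)\lambda_0+u\lambda_1$. For each $(a,u)$, the solutions of $(1_{\lambda_u})$ form a convex set. It is nonempty, because we can use the products above with their zeros moved to $\lambda_u(\mu)$. A solution remains a solution near $(a,u)$, since a small perturbation creates no new dominant colours. Now apply (T4), and join the ends of the resulting homotopy to the two given maps by straight lines. ∎

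## 4. Fixing the colour of one vertex

**Proposition 2.** For every $m\ge2$, the map $\Psi_m:L_m\to R^U_{j(m)}$ is an equivalence.

We compare both spaces with spaces of continuous paths. Put $W'=\mathbb R^{n-1}/\mathbb R(1,\dots,1)$, and identify $W$ with $\mathbb R\times W'$ by
$$[x]\mapsto\Bigl(x_n-\tfrac1{n-1}\textstyle\sum_{c<n}x_c,\ [x_1,\dots,x_{n-1}]\Bigr).$$
Then $x_0=(1,0)$. Let $M$ be the space of paths $\gamma=(\varphi,\psi):[0,m]\to W\setminus0$ with $\gamma(0)\in U$ and $(-1)^m\gamma(m)\in U$. Since $U$ is contractible, $M\simeq\Omega S^{n-2}$.

A *hit* of $\gamma$ is a time $t$ with $\psi(t)=0$. Its *sign* is the sign of $\varphi(t)$. We always count $0$ and $m$ as hits, with signs $+1$ and $(-1)^m$. This agrees with the endpoint conditions.

The positive hits and the negative hits form disjoint compact sets. So the sign changes a finite number of times along the hits. Call this number $\mathrm{alt}(\gamma)$; it is congruent to $m$ modulo 2. For $j\ge 0$ with $j\equiv m\pmod2$, put
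$$M_j=\{\gamma\in M:\mathrm{alt}(\gamma)\le j\}.$$

For $f=(\varphi,\psi)\in R_j^U$, the restriction to $[0,m]$ lies in $M_j$. To see this, choose a linear functional $\ell$ on $W'$ with $\varphi(0)+\ell\psi(0)>0$, which is possible because $f(0)\in U$. Then $\varphi+\ell\psi\in\mathcal T_j$ has the correct sign at every hit, and it has at most $j$ zeros in $[0,m]$.

**Lemma 3.** For every $j\ge 0$ with $j\equiv m\pmod 2$, the set $M_j$ is open in $M$, and the inclusion $R_j^U\subset M_j$ is an equivalence.

*Proof.* Given $\gamma=(\varphi,\psi)\in M$, consider the functions $\hat\varphi\in\mathcal T_j$ whose sign at each hit is the sign of that hit. They form a convex set. This set is nonempty exactly when $\mathrm{alt}(\gamma)\le j$: in that case take a product of sines with one zero for each sign change. By compactness of $[0,m]$, each such $\hat\varphi$ also works for all nearby paths.

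Thus $M_j$ is open, and (T4) gives a continuous choice of $\hat\varphi$ on $M_j$. The homotopy $((1-u)\varphi+u\hat\varphi,\psi)$ avoids $0$ and preserves all hits and their signs.

The function $\hat\varphi$ has at most $j$ zeros in $[0,m]$. None of them is a hit, so they are interior points at which $\psi\neq0$. Fix an inner product on $W'$. Consider those $\hat\psi\in\mathcal T_j\otimes W'$ with $\langle\hat\psi(t),\psi(t)\rangle>0$ at each of these zeros. They form a convex set, which is nonempty by interpolation. Again each choice works for nearby paths, so (T4) gives a continuous choice of $\hat\psi$.

The homotopy $(\hat\varphi,(1-u)\psi+u\hat\psi)$ avoids $0$. It stays in $M_j$, because all its hits have the sign of $\hat\varphi$.

Together the two homotopies deform $M_j$ into $R_j^U$, and they keep $R_j^U$ inside itself. ∎

Say that a hit at time $t$ *marks* the integer $i\in\{0,\dots,m\}$ if $|t-i|\le1$ and the hit has sign $(-1)^i$. Let $\mathcal I$ be the family of independent subsets of $\{0,\dots,m\}$ that contain $0$ and $m$. For $I\in\mathcal I$, let $N_I\subset M$ be the open set of paths all of whose marked integers lie in $I$. Then $N_I\cap N_{I'}=N_{I\cap I'}$. Put
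$$N=\bigcup_{I\in\mathcal I}N_I.$$

Here is an explicit description of $N_I$. Call a pair $i<i'$ of consecutive elements of $I$ a *long gap* if $i'-i\ge3$. Let $G_I$ be the union of the intervals $[i+1,i'-1]$ over all long gaps. The elements of $I$ in any one component of $[0,m]\setminus G_I$ have the same parity. A path lies in $N_I$ exactly when the following holds:

**(2)** There are no hits in $G_I$, and for each $i\in I$, all hits in the component of $[0,m]\setminus G_I$ containing $i$ have sign $(-1)^i$.

**Lemma 4.** We have $N\subset M_{j(m)}$, and this inclusion is an equivalence.

*Proof.* Let $\gamma\in M$ and $r=\mathrm{alt}(\gamma)$. Let $s_p<t_p$ be the consecutive hits between which the $p$-th sign change occurs. Thus
$$0\le s_1<t_1\le s_2<\dots<t_r\le m,$$
and $s_p$ has sign $(-1)^{p-1}$. We claim that $\gamma\in N$ if and only if there are integers $b_1,\dots,b_r$ with
$$b_p\equiv p \pmod 2,\qquad s_p<b_p,\qquad b_p+1<t_p.\tag{3}$$

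If $\gamma\in N_I$, take $b_p$ to be the left end of the first component of $G_I$ after $s_p$, and use (2). Conversely, suppose (3) holds. Then the hits up to $s_p$ mark only integers $\le b_p-1$, and the hits from $t_p$ onwards mark only integers $\ge b_p+2$. So the marked set is independent. This proves the claim.

Condition (3) forces $b_1\ge1$, $b_{p+1}\ge b_p+3$ and $b_r+2\le m$. Hence
$$b_p\ge3p-2,\qquad 3r\le m.\tag{4}$$
In particular $N\subset M_{j(m)}$.

Let $H$ be the convex space of increasing homeomorphisms of $[0,m]$. Consider the open set
$$O=\{(\gamma,h)\in M_{j(m)}\times H:\ \gamma\circ h^{-1}\in N\}\cong N\times H.$$
The map $N\to O$, $\gamma\mapsto(\gamma,\mathrm{id})$, is an equivalence. By (T3), it remains to show that the fibre $H_\gamma$ of $O\to M_{j(m)}$ over each $\gamma$ is contractible.

This fibre consists of those $h$ for which the numbers $h(s_p)$, $h(t_p)$ satisfy (3) for some integers $b_p$. By (4), every $h\in H_\gamma$ has $h(t_p)>3p-1$. Put
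$$H^p=\{h\in H_\gamma:\ h(s_\nu)<3\nu-2\text{ for all }\nu\le p\}.$$
Then $H^0=H_\gamma$. The last set $H^r$ is cut out of $H$ by the inequalities $h(s_p)<3p-2$ and $h(t_p)>3p-1$. It is convex, and it is nonempty because $3r\le m$. Fix $h_0\in H^r$.

For $h\in H^{p-1}$, let $h'$ agree with $h_0$ on $[0,s_p]$, agree with $h$ on $[t_p,m]$, and be affine in between. Then $h'\in H^p$, and $h'$ depends continuously on $h$. The segment from $h$ to $h'$ lies in $H_\gamma$, because both ends satisfy (3) with the same integers. Namely, use $3\nu-2$ for $\nu<p$, and use the integers valid for $h$ for $\nu\ge p$.

Doing this for $p=1,\dots,r$ deforms $H_\gamma$ into the convex set $H^r$. So $H_\gamma$ is contractible. ∎

For $a\in L_m$, use the tuple of §3 to define
$$g(a)=(\varphi_n,\psi),\qquad\psi=[\varphi_1,\dots,\varphi_{n-1}].$$

Suppose $\psi(t)=0$ with $t\in[i,i+1]$. By (1), the colour $n$ is then dominant at one of $i$ and $i+1$. Moreover $\varphi_n(t)$ and the common value of the other $\varphi_c(t)$ have opposite signs. This has two consequences.

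- The formula $\bigl(\varphi_n-\frac{u}{n-1}\sum_{c<n}\varphi_c,\ \psi\bigr)$, for $0\le u\le1$, defines a homotopy from $g$ to $\Psi_m$ inside $R^U_{j(m)}$.
- The colour $n$ is dominant at every integer marked by a hit of $g(a)$. In particular $g(a)\in N$.

**Lemma 5.** The map $g:L_m\to N$ is an equivalence.

*Proof.* For $I\in\mathcal I$, let $O_I\subset L_m$ be the open set where $n$ is not dominant at any $i\in\{0,\dots,m\}\setminus I$. These sets cover $L_m$. They satisfy $O_I\cap O_{I'}=O_{I\cap I'}$ and $g(O_I)\subset N_I$. By (T2), it suffices to show that each $g:O_I\to N_I$ is an equivalence.

By (2), restriction to $G_I$ is a fibration
$$N_I\to\mathrm{Map}\bigl(G_I,\ \mathbb R\times(W'\setminus0)\bigr).$$
Its fibres are products of spaces of paths in $U$ or $-U$, with some endpoints prescribed. These are contractible. Hence
$$N_I\to\prod_{\text{long gaps }i<i'}(W'\setminus0),\qquad(\varphi,\psi)\mapsto\bigl((-1)^{i+1}\psi(i+1)\bigr)\tag{5}$$
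is an equivalence.

Now deform $O_I$ in two stages. First, at each vertex outside $I$, scale the weight of $n$ down to zero and renormalise. Then, at each vertex of $I$, move linearly to the pure colour $n$. This is a deformation retraction onto a product of complexes $\mathrm{Hom}(\text{path},K_{n-1})$, one for each gap of $I$.

A gap of length 2 contributes a simplex. For a long gap, restriction to the first edge of the path is an equivalence onto $\mathrm{Hom}(K_2,K_{n-1})$. Indeed, one can repeatedly move the last vector linearly to the vector two places before it and then forget it. So on this retract the map
$$a\mapsto\bigl([a_{i+1}-a_{i+2}]\bigr)\in\prod_{\text{long gaps }i<i'}(W'\setminus0)$$
is an equivalence.

This map is joined by straight lines to the composite of $g$ with (5). Indeed, let $c$ and $c'$ be dominant at $i+1$ and $i+2$. Then in both vectors the $c$-th coordinate exceeds the $c'$-th, so the segment between them avoids $0$. ∎

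*Proof of Proposition 2.* By Lemmas 4 and 5, the map $g:L_m\to M_{j(m)}$ is an equivalence. It factors through $R^U_{j(m)}$, where it is homotopic to $\Psi_m$. Now apply Lemma 3. ∎

## 5. Restriction to an edge, and the proof of Theorem A

Let $l\ge2$, and let $A,B$ be nonempty proper subsets of $[n]$. Let $Z_l(A,B)$ be the complex whose cells are the sequences $(A_1,\dots,A_{l-1})$ of nonempty sets such that consecutive terms of
$$A_0=A,\ A_1,\ \dots,\ A_{l-1},\ A_l=B$$
are disjoint. Reversal identifies $Z_l(A,B)$ with $Z_l(B,A)$. Enlarging $A$ or $B$ gives a subcomplex.

**Lemma 6.** Let $c\notin A$, with $A'=A\cup\{c\}\ne[n]$. Let $Q_i$ equal $A$, $\{c\}$ or $[n]\setminus A'$ according as $i\equiv0,1$ or $2\pmod3$. Then $Z_l(A,B)$ collapses onto $Z_l(A',B)$, unless
$$Q_l\subset B\quad\text{and}\quad Q_{l-1}\cap B=\emptyset.\tag{6}$$
If (6) holds, the same is true after removing the interior of the maximal cell $(Q_1,\dots,Q_{l-1})$.

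*Proof.* For $1\le i\le l$, let $\mathcal U_i$ be the set of cells with $A_t\supset Q_t$ for all $t\le i$. It is closed upwards, so its complement $Z^i$ is a subcomplex. We have $Z^1=Z_l(A',B)$.

A cell of $\mathcal U_i$ has $A_t=Q_t$ for $t<i$, because $A_t$ is disjoint from $Q_{t-1}\cup Q_{t+1}$. Therefore $\mathcal U_l$ consists of the stated cell if (6) holds, and is empty otherwise.

It remains to collapse $Z^{i+1}$ onto $Z^i$ for each $i<l$. Group the cells of $\mathcal U_i\setminus\mathcal U_{i+1}$ by their tails $(A_{i+1},\dots,A_l)$. For a tail that occurs, the set $E=Q_{i+1}\setminus A_{i+1}$ is nonempty. Its group consists of all choices of $A_i$ with
$$Q_i\subset A_i\subset Q_i\cup E.$$
Pair these cells by adding or deleting $\min E$. Remove the groups in order of decreasing total size of the tail. Within each group, remove the pairs in order of decreasing dimension.

In $Z^{i+1}$, a coface of one of these cells either lies in the same group or has a larger tail. So each removal is an elementary collapse. ∎

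Reading (6) in each residue class of $l$ gives two special cases.

**(a)** If $A'\cap B=\emptyset$, then (6) holds exactly when $l\equiv2\pmod 3$ and $A'\cup B=[n]$. For $l=3k-1$, the exceptional cell has dimension $(k-1)q$.

**(b)** If $A\cup B=[n]$ and $l\not\equiv1\pmod3$, then (6) fails.

For $m\ge4$, the fibre of $\pi:X_m\to S$ over an interior point of the cell $\tau=(A,B)$ is
$$F_m(\tau)=Z_{m-1}(B,A).$$
The facets of $S$ are the $2^n-2$ cells with $A\cup B=[n]$. Let $\Sigma$ be the union of the other cells, which is the $q$-skeleton of $S$.

**Lemma 7.** Let $T$ be a subcomplex of $S$. If $3\mid m$, assume also that $T\subset\Sigma$. Then $F_m(\tau')\subset F_m(\tau)$ is an equivalence for all cells $\tau\le\tau'$ of $T$. Moreover $\pi^{-1}(T)\to T$ is a quasifibration, that is, each fibre maps by an equivalence to the homotopy fibre.

*Proof.* The first statement follows from (a), adding one colour at a time. The poset of cells $\sigma$ of $\pi^{-1}(T)$ with $\pi(\sigma)\ge\tau$ deformation retracts to $F_m(\tau)$, by lowering $(A_0,A_1)$ to $\tau$. Now apply (T1). ∎

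*Proof of Theorem A.* Let $c$ and $c'$ be dominant at $0$ and $1$. In both $\iota\pi(a)$ and $\mathrm{ev}\,\Psi_m(a)$, the $c$-th coordinate exceeds the $c'$-th. If $a\in L_m$, then $c=n$. Straight lines therefore give a homotopy between $\mathrm{ev}\circ\Psi_m$ and $\iota\circ\pi$ as maps of pairs $(X_m,L_m)\to(W\setminus0,U)$.

Lift this homotopy through the bundle $\mathrm{ev}$. This replaces $\Psi_m$ by a homotopic map of pairs $\Psi'$ with $\mathrm{ev}\circ\Psi'=\iota\circ\pi$.

Take $y\in D$. Since $D$ is contractible, Lemma 7 shows that $\pi^{-1}(y)\subset L_m$ is an equivalence. So is $\mathrm{ev}^{-1}(\iota y)\subset R^U_{k-1}$. By Proposition 2, $\Psi'$ is an equivalence between these two fibres.

Thus $\Psi'$ is a map of quasifibrations that covers an equivalence of connected bases and is an equivalence on one fibre. It is therefore an equivalence, and so is $\Psi_m$. ∎

## 6. Cycles of length divisible by three

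Say that a map $Y\to Z$ *attaches cells* of given dimensions if it extends to an equivalence from a space obtained by attaching such cells to $Y$.

**Lemma 8.** Let $E'\to E$ be a map of quasifibrations over a finite complex $T$. Assume both remain quasifibrations over a subcomplex $T_0$. Suppose that $T_0\to T$ attaches cells of dimensions $d_1,\dots,d_r$, and that the map on each fibre attaches cells of dimensions $d'_1,\dots,d'_s$. Then the map from the homotopy pushout
$$E'\cup_{E'|T_0}E|T_0\to E$$
attaches cells of dimensions $d_\alpha+d'_\beta$, one for each pair $(\alpha,\beta)$.

*Proof.* Replace the quasifibrations by the associated fibrations, and pull them back to $T_0$ with its cells attached. Over a disc, a map of fibrations is fibre homotopy equivalent to a product map. So each $d$-cell of the base attaches a copy of the product of pairs $(D^d,S^{d-1})\times(F,F')$, where $F'\to F$ is the map of fibres. ∎

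In the rest of this section $m=3k$ with $k\ge2$. For a point $y=(a_0,a_1)$ of a closed cell $\tau$ of $S$, the embedding $\kappa$ gives a map
$$\kappa_\tau:F_{m-2}(\tau)\to F_m(\tau),\qquad z\mapsto(a_0,a_1,z).$$
Its homotopy class does not depend on $y$.

By Lemma 1 and Proposition 2, each map $\kappa:L_l\to L_{l+2}$ is identified, up to homotopy, with the inclusion $P_{j(l)}\subset P_{j(l+2)}$. In particular,
$$L_{m-4}\to L_{m-2}\quad\text{and}\quad L_m\to L_{m+2}\quad\text{are equivalences.}\tag{7}$$

**Lemma 9.** If $\tau$ is a facet, then $\kappa_\tau$ is an equivalence. Otherwise $\kappa_\tau$ attaches one cell of dimension $(k-1)q$.

*Proof.* Let $\tau=(A,B)$ be a facet. Relabel the colours so that $n\in A$, and choose $\beta\in B$. The formula $z\mapsto(n,\beta,z)$ represents $\kappa_\tau$. It also defines a map from the diagram
$$Z_l(B,A)\ \supset\ Z_l([n-1],A)\ \subset\ Z_l([n-1],\{n\})$$
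with $l=m-3$ to the same diagram with $l=m-1$. By (b), all four inclusions are equivalences.

We have $Z_l([n-1],\{n\})=L_{l-1}$, because $A_1=\{n\}$ is forced. On these spaces our map is
$$(n,z_1,\dots)\mapsto(n,\beta,n,z_1,\dots).$$
Moving $\beta$ linearly to $z_1$ turns it into $\kappa:L_{m-4}\to L_{m-2}$. This is an equivalence by (7).

If $\tau$ is not a facet, choose $\tau\le\tau'<\tau''$, where $\tau''$ is a facet and $\tau'$ has codimension one. By Lemma 7 and the first part, $\kappa_\tau$ is equivalent to the inclusion $F_m(\tau'')\subset F_m(\tau')$. By (a), this attaches one cell of dimension $(k-1)q$. ∎

*Proof of Theorem B.* For a subcomplex $T\subset S$, put
$$Y(T)=\kappa(X_{m-2})\cup\pi^{-1}(T)\subset X_m.$$
These are unions of compact polyhedra, so they are homotopy pushouts. In particular $Y=Y(D)$ is the homotopy pushout of $X_{m-2}\leftarrow L_{m-2}\to L_m$. Theorem A, Proposition 2 and Lemma 1 give
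$$Y\simeq R_{k-2}\cup_{P_{k-2}}P_k.$$

*Step 1: facets contribute nothing.* Suppose we add a facet $\tau$ to a subcomplex $T$ containing $\partial\tau$. This glues $\tau\times F_m(\tau)$ to $Y(T)$ along
$$\bigl(\partial\tau\times F_m(\tau)\bigr)\cup\kappa\bigl(\tau\times F_{m-2}(\tau)\bigr).$$
By Lemma 9, this subspace includes into $\tau\times F_m(\tau)$ by an equivalence. Hence $Y(\partial D)\subset Y$ and $Y(\Sigma)\subset X_m$ are equivalences.

*Step 2: the remaining cells.* The complement of the interior of $D$ in $S$ is a $(q+1)$-disc. Remove one interior point from each of its $2^n-3$ facets. The result deformation retracts to $\Sigma$. It also deformation retracts to the union of $\partial D$ with $2^n-4$ parallel $q$-discs that separate the punctures. So $\partial D\to\Sigma$ attaches $2^n-4$ cells of dimension $q$.

Apply Lemma 8 to $\kappa$ over $(\Sigma,\partial D)$, using Lemmas 7 and 9. Together with Step 1, this shows that
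$$Y\to X_m\ \text{ attaches $2^n-4$ cells of dimension $kq$.}\tag{8}$$

The same argument inside $\pi^{-1}(D)$, with the pair $(\partial D,\emptyset)$, shows that $L_{m-2}\to L_m$ attaches two cells. Equivalently,
$$P_{k-2}\to P_k\ \text{ attaches one cell of dimension $(k-1)q$ and one of dimension $kq$.}\tag{9}$$

If $n=3$, the cells in (8) are points and the proof is complete. Assume now that $n\ge4$. The space $P_0$ is a point, and $P_1\cong W\setminus\mathbb Rx_0\simeq S^q$. By (9), all the $P_j$ are connected, and hence so is $Y$.

*Step 3: the attaching maps are trivial.* Neither $m-2$ nor $m+2$ is divisible by 3. So Lemma 8 applies to $\kappa^2:X_{m-2}\to X_{m+2}$ over $(S,D)$. The inclusion $D\to S$ attaches one $(q+1)$-cell. The map on fibres is equivalent to $L_{m-2}\to L_{m+2}$, which by (7) and (9) attaches cells of dimensions $(k-1)q$ and $kq$.

Using (7) again, the homotopy pushout in Lemma 8 is equivalent to $Y$. Thus the composite
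$$Y\to X_m\xrightarrow{\ \kappa\ }X_{m+2}$$
attaches cells of dimensions $kq+1$ and $(k+1)q+1$. It is therefore injective on $\pi_{kq-1}$, and so is $Y\to X_m$.

The attaching maps in (8) are null-homotopic in $X_m$. Hence they are null-homotopic in $Y$, and
$$X_m\simeq Y\vee\bigvee_{2^n-4}S^{kq}.\qquad∎$$

## 7. Consequences

### The spaces $P_j$

Let $n\ge4$. By Lemma 3, the homotopy colimit of the $P_j$, over $j$ of a fixed parity, is $M\simeq\Omega S^{q+1}$. By (9), this colimit has a CW model with one cell in each dimension $0,q,2q,\dots$, in which $P_j$ corresponds to the $jq$-skeleton.

The James complex $J(S^q)$ is another such model [H, §4.J]. If $q\ge2$, a cellular equivalence between the two models restricts to homology isomorphisms of simply connected skeleta. Thus, for $n\ge5$,
$$P_j\simeq J_j(S^q),$$
compatibly with the inclusions $P_{j-2}\subset P_j$. In particular $H^*(P_j)=\Gamma/(e_i:i>j)$.

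### Proof of Theorem C

Let $m=3k\pm1$. The Serre spectral sequence of $P_{k-1}\to R_{k-1}\to W\setminus0$ has $E_2=\mathcal A_m$ as a ring. The only possible differentials are $e_t\mapsto c_t\,xe_{t-1}$, for $1\le t\le k-1$ and integers $c_t$.

The two nonzero columns lie in total degrees congruent to $0$ and to $1$ modulo $q$, and $q\ge2$. So $H^{tq+1}(X_m)\cong\mathbb Z/c_t$. Kozlov's theorem now gives $c_t=\pm2$ if $n$ and $m+t$ are even, and $c_t=0$ otherwise. The signs affect neither kernels nor images, so $E_\infty=H(\mathcal A_m,\delta)$.

Each total degree meets at most one column, and products of two classes from the second column vanish by filtration. Hence there are no additive or multiplicative extension problems.

Now let $m=3k$. The restriction $H^*(P_k)\to H^*(P_{k-2})$ is onto. By Mayer–Vietoris, $H^*(Y)$ is the fibre product of rings
$$H^*(R_{k-2})\times_{H^*(P_{k-2})}H^*(P_k).$$

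As a complex, $\mathcal A_{3k}$ is the direct sum of $\mathcal A_{3k-2}$ and $\mathbb Ze_{k-1}\oplus\mathbb Ze_k$, where the second summand has zero differential. The quotient maps to $\mathcal A_{3k-2}$ and to $\mathcal A_{3k}/(x)$ therefore identify $H(\mathcal A_{3k})$ with the same fibre product. The wedge of spheres in Theorem B supplies the extra summand. ∎

### Proof of Corollary D

**1.** This is immediate from Theorem A. The space $R_1$ consists of the injective linear maps $\mathbb R^2\to W$, so $R_1\simeq V_2(\mathbb R^{n-1})$.

**2.** Restricting the bundle $\mathrm{ev}$ to a round sphere gives
$$R_j\simeq SO(n-1)\times_{SO(n-2)}P_j.$$
The principal bundle $SO(n-1)\to S^{n-2}$ is trivial for $n=5$ and $n=9$.

**3.** Let $n=4$ and $j=2r+1$. We split off a circle, following an observation of Mostovoy [M]. The space $P_1$ deformation retracts to an $SO(2)$-orbit. By the cell structure above, $P_1\subset P_j$ induces an isomorphism on $\pi_1\cong\mathbb Z$. So there is a map $u:P_j\to SO(2)$ of degree one on the orbits.

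For $f\in P_j$, the self-map $z\mapsto z^{-1}u(zf)$ of $SO(2)$ has degree zero. Lift it to $\mathbb R$, average over $z$, and project back to $SO(2)$. This defines an equivariant map $P_j\to SO(2)$. Hence $P_j\cong SO(2)\times P'$ equivariantly, where $P'$ is the fibre over the identity. It follows that $R_j\simeq SO(3)\times P'$.

The space $P_j$ has homology $\mathbb Z$ in each degree $0,\dots,j$. So $P'$ is simply connected, with homology $\mathbb Z$ in degrees $0,2,\dots,2r$ and zero elsewhere. Passing to universal covers in $P_j\to\Omega S^2$ gives a $(2r+1)$-connected map $P'\to\Omega S^3\simeq J(S^2)$.

Since $P'$ has a CW model of dimension $2r$, this map deforms into $J_r(S^2)$. There it is a homology isomorphism, and hence an equivalence.

**4.** Apply Theorem B with $k=2$. Here $R_0\simeq S^{n-2}$ and $P_0$ is a point. For $n\ge5$ we have $P_2\simeq J_2(S^q)$. For $n=4$, the space $P_2\simeq S^1\cup e^2$ has fundamental group $\mathbb Z$, so $P_2\simeq S^1\vee S^2\simeq J_2(S^1)$.

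**5.** If $n$ is odd, Theorem C gives a nonzero product of classes of positive degree: $x\cdot e_1$ when $3\nmid m$, and $e_1^2$ when $3\mid m$. If $n$ is even and $m\neq6$, Kozlov's theorem gives torsion. In these cases $X_m$ is not a wedge of spheres.

Let $m=6$. The top cell of $J_2(S^q)$ is attached by the Whitehead square of the identity of $S^q$. By Adams [A], this vanishes exactly when $q\in\{1,3,7\}$. If it vanishes, part 4 exhibits $X_6$ as a wedge of spheres.

Conversely, suppose $q\ge2$ and $X_6$ is a wedge of spheres. Then some map $X_6\to S^q$ is an isomorphism on $H_q\cong\mathbb Z$. Its restriction to $J_2(S^q)$ has degree $\pm1$ on the bottom cell. This forces the Whitehead square to vanish. ∎
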